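\documentclass{article}
\usepackage[a4paper,textwidth=480pt,tmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathfrak M}
\newcommand{\LL}{\mathfrak L}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathbf A}
\newcommand{\GG}{\mathbf G}
\newcommand{\SSS}{\mathbf S}
\newcommand{\uu}{\mathsf u}
\newcommand{\BB}{\mathsf B}
\newcommand{\vl}{{\vec\lambda}}
\newcommand{\VV}{\mathcal V^\dagger_{\vec\lambda,k}}
\newcommand{\dH}{{}^\delta\!H}
\newcommand{\nref}{\nabla^{\rm ref}}
\newcommand{\ntuy}{\nabla^{\rm TUY}}
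\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{The Hitchin and Tsuchiya--Ueno--Yamada connections\\ coincide in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a simple, simply connected group and a surface of genus $g$ with $n$ marked points, where $2g-2+n>0$. For every level and all admissible weights, we prove that the half-form quantisation of the moduli space of flat connections with shifted weights is isomorphic to the space of conformal blocks. We construct the metaplectic-corrected Hitchin connection on it with an explicit potential, and we prove that this connection is equal to the Tsuchiya--Ueno--Yamada connection. No auxiliary marked points and no codimension hypotheses are required. This extends and sharpens the projective equivalence obtained in genus zero by Andersen and Henke. It follows that the metaplectic-corrected Hitchin connection is always projectively unique and projectively flat.
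\end{abstract}

\section{Introduction}

Quantum Chern--Simons theory \cite{Witten} assigns a vector space to a surface with labelled points. Both of its geometric constructions start from a complex structure on the surface and remove this choice by means of a connection. In the K\"ahler quantisation of the moduli space of flat connections this is the Hitchin connection \cite{Hitchin,ADW}. With marked points, the first Chern class is in general not proportional to the symplectic class, and one uses the metaplectic-corrected version of \cite{SS,AGL}; see also \cite{Bjerre}. In conformal field theory it is the Tsuchiya--Ueno--Yamada (TUY) connection on conformal blocks \cite{TUY}, which in genus zero is the Knizhnik--Zamolodchikov connection \cite{KZ}.

Conformal blocks were identified with sections of line bundles on moduli of bundles in \cite{BL,KNR,Pauly,LS}. Andersen and Henke \cite{AH} recently compared the two connections in genus zero, assuming that the moduli space has smooth points. They append a sufficiently large number $m$ of marked points of weight zero and embed the conformal blocks in the half-form quantisation of the enlarged moduli space. They show that the Hitchin connection preserves the image and is projectively equivalent there to the Knizhnik--Zamolodchikov connection. The extra points secure the cohomological hypotheses of the existence theorem in \cite{AGL}.

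The main theorem of this paper, Theorem~\ref{thm:main}, removes these restrictions and strengthens the conclusion. It holds in every genus, for all admissible weights, and with $m=0$. The embedding is shown to be an isomorphism. The Hitchin connection is constructed without the hypotheses of \cite{AGL}, with a potential given by the explicit formula \eqref{eq:beta}. With this potential, the two connections are equal, not only projectively equivalent.

The comparison has to be local on the moduli space. For $\mathrm{SL}_2$ and four points on a sphere, the moduli space is a projective line whose smooth locus may be affine, so the symbol of a heat operator determines neither its first-order term nor its potential. We therefore write the Sugawara operator directly in terms of the K\"ahler metric. Two anomalous terms appear, one from the prequantum line bundle and one from the half-forms. They are opposite multiples of the regular part of one kernel, and they cancel. The remaining operator depends on the power of the prequantum line bundle only through an overall factor, and this forces it to be the Hitchin connection. The isomorphism of vector bundles follows from a computation of the weight of the half-form bundle on the unstable strata.

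Laszlo \cite{Laszlo} proved the projective equivalence for closed surfaces of genus at least three. Biswas, Mukhopadhyay and Wentworth constructed an algebraic projective heat operator on parabolic moduli spaces under a lower bound on the genus of an associated orbifold \cite{BMW1}, and identified it with the TUY connection \cite{BMW2}. As is pointed out in \cite{AH}, that operator is not a priori the K\"ahler-geometric connection of \cite{AGL}, which is the one considered here.

Several ideas come from earlier work. The Sugawara construction is realised as a heat operator in \cite{Laszlo,BZF}, and formal gauge-theoretic derivations with Green's functions are given in \cite{ADW,Gaw}. Lemma~\ref{lem:variation} is a variational formula of Rauch type, as in \cite{Fay}. The comparison of different powers of the line bundle is the strategy of \cite{AH}, although no result of that paper is used. The extension of sections across unstable strata follows Teleman \cite{Teleman}, the shift by $\rho$ has a finite-dimensional analogue in \cite{PV}, and the estimate in Lemma~\ref{lem:weight} is modelled on one of Belkale and Kumar \cite{BK}.

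\section{The Tsuchiya--Ueno--Yamada connection}

Let $K$ be a simple, simply connected compact Lie group with complexification $G$, and let $\g$ be the Lie algebra of $G$. Fix a maximal torus $T$ and a Borel subgroup $B\supset T$, whose Lie algebra has nilradical $\mathfrak n$. Write $\theta$ for the highest root, $\rho$ for the Weyl vector and $h$ for the dual Coxeter number. The invariant bilinear form is normalised by $\langle\theta,\theta\rangle=2$, and $J^a$ is an orthonormal basis of $\g$. Fix a level $k\geq1$ and dominant integral weights $\vl=(\lambda_1,\dots,\lambda_n)$ that are \emph{admissible}, meaning $\langle\lambda_i,\theta\rangle\leq k$. Let $V_\vl$ be the tensor product of the corresponding irreducible representations.

Let $\Sigma$ be a closed oriented surface of genus $g$ with points $p_1,\dots,p_n$, where $n\geq0$. Put
\[
\kappa=k+h,\qquad e=2g-2+n,\qquad \alpha_i=(\lambda_i+\rho)/\kappa .
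\]
We assume $e>0$. Each $\alpha_i$ lies in the interior of the Weyl alcove.

Fix germs of complex coordinates $z_i$ at the $p_i$. Let $\T$ be the Teichm\"uller space of $\Sigma$ with non-zero tangent vectors at the marked points. We represent its points by complex structures $\sigma$ for which the $z_i$ are holomorphic, modulo isotopies that are holomorphic near each $p_i$ with derivative one. Write $C=C_\sigma$ for the curve.

Fix also a symplectic basis of $H_1(\Sigma,\mathbb Z)$. For a coordinate $z$ centred at an unmarked point $x$, let $\omega_x$ be the differential with vanishing $A$-periods whose only singularity is $z^{-2}dz$. We call $z$ \emph{normal} if $\omega_x=(z^{-2}+O(z))dz$. The charts of the Bergman projective structure are normal, and we only use normal coordinates.

Let $D$ be a small disc around $x$. The \emph{Schiffer variation} $C_\epsilon$ is obtained by cutting out a smaller disc and gluing in a disc with coordinate $z$, the old coordinate being $z+\epsilon/z$. Its tangent vector $V_x=\partial_\epsilon$ pairs with quadratic differentials by evaluation at $x$, up to a constant. Hence the $V_x$ span $T^{1,0}_\sigma\T$.

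Choose an unmarked point $y$ outside $D$. Let $\mathcal H_y$ be the integrable vacuum module of level $k$ at $y$, with vacuum vector $\mathbf 1$. The space of conformal blocks $\VV$ consists of the functionals $\Xi$ on $\mathcal H_y\otimes V_\vl$ that are invariant under $\g\otimes\mathcal O(C\setminus y)$. By propagation of vacua, $\Xi$ extends uniquely to a functional on $\mathcal H_y\otimes\mathcal H_x\otimes V_\vl$ invariant under $\g\otimes\mathcal O(C\setminus\{x,y\})$.

\begin{thm}[\cite{TUY,Ueno,AU}]
The spaces $\VV$ form a holomorphic vector bundle over $\T$, independent of $y$. The bidifferential with vanishing $A$-periods determines a projectively flat holomorphic connection $\ntuy$ on it, which is compatible with propagation of vacua. Along a Schiffer variation it is given by
\begin{equation}\label{eq:TUY}
(\ntuy_{V_x}\Xi)(w\otimes v)=\partial_\epsilon\,\Xi_\epsilon(w\otimes v)-\frac1{2\kappa}\sum_a\Xi\big(w\otimes J^a_{-1}J^a_{-1}\mathbf 1\otimes v\big).
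\end{equation}
\end{thm}

The scalar term involving the bidifferential is absent from \eqref{eq:TUY} because $z$ is normal. For $n$ points $q_i\in\C\subset\mathbb P^1$ with the standard tangent vectors, $\VV$ is a subbundle of the trivial bundle with fibre $(V_\vl^*)^\g$. There $\ntuy$ is the Knizhnik--Zamolodchikov connection
\begin{equation}\label{eq:KZ}
d-\frac1\kappa\sum_{i<j}\Omega^{ij}\,\frac{dq_i-dq_j}{q_i-q_j},\qquad \Omega=\sum_aJ^a\otimes J^a .
\end{equation}

\section{The moduli space and stack of parabolic bundles}

Let $\M$ be the stack of $G$-bundles on $C$ with reductions to $B$ at the marked points. It is smooth and irreducible, and we take the trivial bundle with the standard flags as its base point. Let $\Gr_y$ be the affine Grassmannian at $y$ and put $F=(G/B)^n$. We write $L_\mu$ for the line bundle on $G/B$ whose sections are functions on $G$ with $s(ub)=\mu(b)s(u)$.

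\begin{thm}[\cite{BL,KNR,Pauly,LS}]\label{thm:pauly}
The map $\Gr_y\times F\to\M$, which forgets a trivialisation over $C\setminus y$, is the quotient by the group $G[C\setminus y]$ and induces an isomorphism of Picard groups. Let $\LL_{\vec\mu,\ell}$ correspond to $\mathcal O(\ell)\boxtimes L_{\vec\mu}$. Then $\det R\Gamma(\ad E)\cong\LL_{0,-2h}$. Restricting functionals to the cones over $\Gr_y$ and $F$ gives Pauly's isomorphism
\[
\VV\cong H^0(\M,\LL_{\vl,k}).
\]
\end{thm}

An isomorphism between such line bundles is unique up to a scalar. We trivialise all of them at the base point and normalise isomorphisms accordingly. This defines the bundles in families over $\T$.

Along a Schiffer variation, $\Gr_y\times F$ and its line bundles do not depend on $\epsilon$. A point of $\Gr_y\times F$ therefore defines a family $E_\epsilon$ of parabolic bundles on $C_\epsilon$. A vector in the fibre over that point defines a frame along $E_\epsilon$, which we call \emph{constant}.

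Let $\E\subset\ad E$ be the sheaf of sections preserving the flags. Its Serre dual $\F=\E^*\otimes K_C$ is the sheaf of $\ad E$-valued differentials with simple poles at the $p_i$ and residues in the nilradicals of the flags. The canonical bundle of $\M$ is $\mathfrak K=\det R\Gamma(\E)=\det R\Gamma(\F)$, so it is isomorphic to $\LL_{-2\vec\rho,-2h}$.

We fix this isomorphism in families as follows. A trivialisation over $C\setminus y$ embeds both $\F$ and $\F_0=\g\otimes K_C$ in $\F'=\g\otimes K_C(Ny+\sum p_i)$ for large $N$. Hence
\begin{equation}\label{eq:K}
\mathfrak K=\det R\Gamma(\F_0)\otimes\det(\F'/\F_0)\otimes\det(\F'/\F)^{-1}.
\end{equation}
We trivialise the first factor using the normalised holomorphic differentials and $H^1(K_C)=\C$. At the base point, the product of the other two factors is trivialised by residues. These two factors do not depend on $\epsilon$, so the constant frames of $\mathfrak K$ are those that are constant in \eqref{eq:K}. From now on,
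\[
L=\LL_{\vl+\vec\rho,\kappa},\qquad \delta=\LL_{-\vec\rho,-h},\qquad\text{so that}\qquad \delta^2=\mathfrak K,\qquad L\otimes\delta=\LL_{\vl,k}.
\]

A \emph{filtration} $f$ of $E\in\M$ consists of a non-zero dominant cocharacter $\xi$, which grades $\g=\bigoplus\g_j$, and a reduction of $E$ to the parabolic subgroup with Lie algebra $\bigoplus_{j\geq0}\g_j$. It filters $\E$ by subbundles $\E^{\geq j}$ with successive quotients $\E_j$. The Rees construction gives a map $f:[\mathbb A^1/\mathbb G_m]\to\M$ with $f(1)=E$.

For a line bundle $\mathcal N$, let $w_f(\mathcal N)$ be its weight at $f(0)$, with the convention that $H^*(\E_j)$ has weight $j$. Then $f^*\mathcal N=\mathcal O(w_f(\mathcal N)\cdot0)$. In particular, \emph{if $w_f(\mathcal N)<0$, every section of $\mathcal N$ defined along $f$ vanishes at $E$.}

\begin{thm}[\cite{TW,Teleman,Heinloth,Kumar}]\label{thm:HN}
Let $\mathcal N=\LL_{\vec\mu,\ell}$ be a rational line bundle with $\ell>0$ and all $\mu_i/\ell$ in the open alcove.
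\begin{enumerate}
\item A point $E$ is semistable (stable) for the weights $\vec\mu/\ell$ if and only if $w_f(\mathcal N)\geq0$ ($>0$) for all its filtrations. The semistable locus has a projective good moduli space, on which a power of $\mathcal N$ is ample.
\item The stack $\M$ is exhausted by open substacks obtained from the semistable locus by adding smooth locally closed strata one at a time. The canonical filtration $f$ of a point of a stratum $\mathfrak S$ factors through $\mathfrak S$ and satisfies $w_f(\mathcal N)<0$ and $H^0(\E_{-j})=0$ for $j>0$. The normal space of $\mathfrak S$ at $f(0)$ is $\bigoplus_{j>0}H^1(\E_{-j})$.
\end{enumerate}
\end{thm}

We write $\M^{\rm s}\subset\M^{\rm ss}$ for the stable and semistable loci of $L$, that is, for the weights $\alpha_i$.

\begin{lemma}\label{lem:weight}
For a filtration $f$, put $\nu_f=-\sum_{j>0}j\,\chi(\E_{-j})$. Then
\[
w_f(\delta)=\nu_f-e\,\rho(\xi).
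\]
At a very general point of $\M$, every filtration has $w_f(\delta)<0$. If $e(h-1)>2$, the same holds at a very general point of every prime divisor of $\M$.
\end{lemma}

\begin{proof}
Let $j>0$. The graded pieces of $\ad E$ in degrees $j$ and $-j$ are dual to each other. A Borel subalgebra contains exactly one root from each opposite pair. So Riemann--Roch gives $\chi(\E_j)+\chi(\E_{-j})=-e\dim\g_j$. Since $\sum_{j>0}j\dim\g_j=2\rho(\xi)$, we obtain
\[
w_f(\mathfrak K)=\sum_{j>0}j\big(\chi(\E_j)-\chi(\E_{-j})\big)=2\nu_f-2e\rho(\xi).
\]

Put $c_f=h^1(\E/\E^{\geq0})$. For $j\geq1$ the sheaf $\E/\E^{>-j}$ is a quotient of $\E/\E^{\geq0}$, and it is zero for $j>\theta(\xi)$. Therefore
\[
\nu_f=-\sum_{j\geq1}\chi(\E/\E^{>-j})\leq c_f\,\theta(\xi).
\]
There are $2h-4$ positive roots $\gamma$ with $\langle\gamma,\theta\rangle=1$, and they form pairs $\{\gamma,\theta-\gamma\}$. Adding these and $\theta$ gives $2\rho(\xi)\geq(h-1)\theta(\xi)$. Thus
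\begin{equation}\label{eq:bound}
w_f(\delta)\leq\theta(\xi)\big(c_f-\tfrac12e(h-1)\big).
\end{equation}

Reductions with fixed degree and fixed relative positions to the flags form countably many smooth stacks. The differential of the map from such a stack to $\M$ has cokernel $H^1(\E/\E^{\geq0})$. By generic smoothness \cite[III.10.6]{Hartshorne}, the points having a filtration with $c_f\geq c$ lie in a countable union of substacks of codimension at least $c$. So $c_f=0$ at a very general point of $\M$, and $c_f\leq1$ at a very general point of a divisor. Now apply \eqref{eq:bound}.
\end{proof}

\section{The quantisation isomorphism}

The \emph{half-form quantisation} is
\[
\dH_\sigma=H^0(\M^{\rm ss},L\otimes\delta).
\]
Equivalently, it is the space of sections of the invariant direct image of $L\otimes\delta$ on the projective moduli space. Pauly's isomorphism followed by restriction gives a map $\Psi:\VV\to\dH$. On $\mathbb P^1$ this is the inclusion considered in \cite{AH}.

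\begin{thm}\label{thm:iso}
\begin{enumerate}
\item The map $\Psi$ is an isomorphism.
\item If $\VV\neq0$, then $\M^{\rm s}$ is non-empty.
\item If $e(h-1)>2$, every holomorphic section of $L\otimes\delta$ over $\M^{\rm s}$ comes from $\dH_\sigma$, and every holomorphic function on $\M^{\rm s}$ is constant.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For rational $0\leq\tau<1$ put $L_\tau=L\otimes\delta^\tau$. Its weights $(\lambda_i+(1-\tau)\rho)/(k+(1-\tau)h)$ lie in the open alcove. We prove that restriction from $\M$ to the semistable locus of $L_\tau$ is bijective on sections of $L\otimes\delta$. The case $\tau=0$ is the assertion.

Let $\mathfrak S$ be an unstable stratum for $L_\tau$ with normal bundle $N$, and let $f$ be the canonical filtration of one of its points. By Theorem~\ref{thm:HN}, $w_f(\det N)=-\nu_f\leq0$. By Lemma~\ref{lem:weight},
\begin{equation}\label{eq:window}
w_f(L\otimes\delta)=w_f(L_\tau)+(1-\tau)\big(\nu_f-e\rho(\xi)\big)<\nu_f .
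\end{equation}
If $\mathfrak S$ is open, then $\nu_f=0$, so all sections vanish on $\mathfrak S$ and hence on $\M$. This settles the case of an empty semistable locus. Otherwise restriction is injective and all strata have positive codimension.

Sections extend across strata of codimension at least two. If $\mathfrak S$ has codimension one, a pole of order $r\geq1$ along it would have as leading term a non-zero section of $L\otimes\delta\otimes N^r$ over $\mathfrak S$. By \eqref{eq:window} this bundle has negative weight at the canonical filtration of every point of $\mathfrak S$, so it has no such section. Adding the strata one at a time proves the claim.

(2) A non-zero section of $L\otimes\delta$ does not vanish at a very general point $E$. So $w_f(L)\geq-w_f(\delta)>0$ for all filtrations of $E$, and $E$ is stable.

(3) We may assume that $\M^{\rm s}$ is non-empty. Stability of a given bundle is an open condition on the weights. So for small $\tau>0$, the semistable locus $\mathfrak U$ of $L_\tau$ meets $\M^{\rm s}$. At a very general point of a divisor in $\mathfrak U$, Lemma~\ref{lem:weight} gives $w_f(L)=w_f(L_\tau)-\tau w_f(\delta)>0$ for all $f$. Hence $\mathfrak U\setminus\M^{\rm s}$ has codimension at least two.

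By Hartogs' theorem, holomorphic sections and functions on $\M^{\rm s}$ extend over $\mathfrak U$. They are then algebraic, because invariant direct image to a good quotient commutes with analytification \cite{Neeman} and the moduli space of $\mathfrak U$ is projective. So the functions are constant, and the sections extend to $\M$ by the proof of (1).
\end{proof}

\begin{rem}
The inequality in (3) fails only for $\mathrm{SL}_2$ with $e\leq2$ and for $\mathrm{SL}_3$ and $\mathrm{Sp}_4$ with $e=1$. It cannot be relaxed to $e(h-1)\geq2$. For $\mathrm{SL}_2$, $g=0$, $n=4$ and $\vl=0$, the moduli space is a projective curve containing reducible points. The stable locus is then affine, and its space of sections is infinite-dimensional. Part (3) is not needed for the main theorem.
\end{rem}

\section{Geometrisation of the Tsuchiya--Ueno--Yamada connection}

A holomorphic frame of $E$ over $D$ defines a map $\Gr_x\to\M$ sending the base point to $E$. For $J\in\g$, let $\gamma_J(t)$ be the bundle obtained by regluing $E$ with $\exp(tJ/z)$. We only use the $2$-jet of this curve, which is a $\C[t]/(t^3)$-point of $\Gr_x$.

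Rotation of $z$ acts on $\Gr_x$. The action lifts uniquely to each line bundle so that it is trivial on the fibre at the base point, and it acts on $\gamma_J$ by rotating $t$. Hence every line bundle on $\M$ has a unique invariant frame along $\gamma_J$ with a prescribed value at $t=0$. We call these frames \emph{canonical}. They are compatible with tensor products.

The canonical frame of $\mathcal O(k)$ is dual to $\exp(tJ_{-1})\mathbf 1$. Elements of $z^3\g[[z]]$ annihilate this vector modulo $t^3$. So the $2$-jets of $\gamma_J$ and of the canonical frames depend only on the frame of $E$ modulo $z^3$. We write $\gamma_a=\gamma_{J^a}$.

\begin{prop}\label{prop:heat}
Let $s$ be a section of $\VV$, viewed as a family of sections of $\LL_{\vl,k}$. Trivialise $E$ over $C\setminus y$, and use this trivialisation to define $E_\epsilon$ and the $\gamma_a$. Let $\uu$ denote the constant frame along $E_\epsilon$ and the canonical frames along the $\gamma_a$, all with the same value at $E$. Then at $E$,
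\begin{equation}\label{eq:heat}
\frac{\ntuy_{V_x}s}{\uu}=\partial_\epsilon\Big|_{0}\,\frac s\uu(E_\epsilon)-\frac1{2\kappa}\sum_a\partial_t^2\Big|_{0}\,\frac s\uu(\gamma_a(t)).
\end{equation}
\end{prop}

\begin{proof}
Let $s$ correspond to $\Xi$. The pull-back of $s$ to $\Gr_y\times\Gr_x\times F$ is a functional on $\mathcal H_y\otimes\mathcal H_x\otimes V_\vl$ that is invariant under $\g\otimes\mathcal O(C\setminus\{x,y\})$ and extends $\Xi$. So it is the propagation of $\Xi$. Let $w\otimes v$ be the vector dual to $\uu$ at $E$. Then $s/\uu$ equals $\Xi_\epsilon(w\otimes v)$ along $E_\epsilon$, and it equals $\Xi(w\otimes\exp(tJ^a_{-1})\mathbf 1\otimes v)$ along $\gamma_a$. Thus \eqref{eq:heat} is \eqref{eq:TUY}.
\end{proof}

\section{The moduli space of flat connections}

Let $\mathcal A$ be the space of $\g$-valued one-forms $\A$ on the punctured surface which, near $p_i$, are the sum of a smooth form and a smooth multiple of $dz_i/z_i$. The pairing
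\[
\varpi(b,b')=\frac{i}{2\pi}\int_\Sigma\langle b\wedge b'\rangle
\]
converges on $\mathcal A$. Give $\mathcal A\times\C$ the connection with form $\frac\ell2\varpi(\A,\dot\A)$, where $\dot\A$ denotes a tangent vector. Its curvature is $\ell\varpi$.

The Chern--Simons cocycle lifts the action of $C^\infty(\Sigma,G)$ to this bundle and preserves the connection \cite{RSW,Gaw}. The cocycle is local: for a gauge transformation supported in a disc, it only involves that disc. Let $\mathcal G$ be the subgroup of maps with values in $B$ at the marked points, and twist its action by characters $\mu_i$. By the moment map formula, invariant sections satisfy
\begin{equation}\label{eq:moment}
\nabla_{d_\A\phi}\,s=\Big(\sum_i\mu_i(\phi(p_i))-\frac{\ell}{2\pi i}\int_\Sigma\langle\phi,F_\A\rangle\Big)s,\qquad\phi\in\operatorname{Lie}\mathcal G .
\end{equation}
Here the curvature $F_\A$ is a current, to which a residue $R$ at $p_i$ contributes the point mass $2\pi iR$.

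Given $\sigma$, write $\A=A+a$ with $A$ of type $(0,1)$ and $a$ of type $(1,0)$. The connection is flat in the directions $a$. So the bundle descends to a holomorphic $\mathcal G$-equivariant line bundle on $\Omega^{0,1}(C,\g)$, and hence to $\M$. It has the holomorphic frame $\uu(A)=\exp(-\frac\ell2\varpi(A,a))$. Differentiating shows that the connection form in this frame is
\begin{equation}\label{eq:form}
\ell\,\varpi(a,\dot A)+\tfrac\ell2\,\varpi(a,\dot a).
\end{equation}
This formula remains valid when $\sigma$ varies in a disc on which $A$ vanishes.

A parabolic bundle with a trivialisation over $C\setminus y$ can be represented by a form $A$ supported in small discs around $y$ and the $p_i$, with the trivialisation being the standard frame outside these discs. Let $\psi$ be a radial function with compact support in $D$ that equals one near $x$. Then $\gamma_J(t)$ is represented by $A+t\eta_J$, where $\eta_J=J\,\bar\partial\psi/z$.

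\begin{lemma}\label{lem:CS}
The line bundle just constructed is $\LL_{\vec\mu,\ell}$. For $A$ as above, $\uu(A+t\eta_J)$ is a canonical frame along $\gamma_J$, and $\uu(A)$ is a constant frame along $E_\epsilon$.
\end{lemma}

\begin{proof}
By Quillen's theorem \cite{Quillen,RSW}, $\det R\Gamma(\ad E)^{-1}$ has a gauge-invariant Hermitian connection with curvature $2h\varpi$ over the affine space of unitary connections. The gauge group is connected and has a perfect Lie algebra, so it has only one lift preserving the connection. This proves the first assertion for $(\vec\mu,\ell)=(0,2h)$. For $(0,1)$, the two bundles therefore differ by a torsion line bundle on the stack of $G$-bundles, which is trivial because the gauge group is connected. The twist by $\vec\mu$ is the same on both sides.

By locality of the cocycle, the pull-back of our bundle to $\Gr_x$ is the fibre at $E$ tensored with a line bundle built from forms and gauge transformations supported in $D$. Rotations of $D$ act on the latter and fix the fibre at the base point. They preserve the frame $\uu(A+t\eta_J)$ because $\psi$ is radial, so this frame is canonical.

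Likewise, the pull-back to $\Gr_y\times F$ is built from forms and gauge transformations supported near $y$ and the $p_i$. So it does not depend on $\epsilon$. Neither does its normalised isomorphism with $\mathcal O(\ell)\boxtimes L_{\vec\mu}$, since that is unique. Hence $\uu(A)$ is constant.
\end{proof}

\begin{definition}
Consider flat $K$-connections on the punctured surface that equal $i\alpha_j\,d\arg z_j$ near each $p_j$ and have finite stabiliser. Their quotient by the unitary gauge transformations that are constant and $T$-valued near the marked points is the orbifold $M$. It carries the Atiyah--Bott form $\omega=i\kappa\varpi$.
\end{definition}

We keep the centre of $K$ in the orbifold groups, so that no descent conditions arise. All local computations take place in orbifold charts.

The gauge transformations $|z_j|^{\alpha_j}$, cut off radially, turn these connections into elements of $\mathcal A$ with residues $\alpha_j$. This changes neither $\varpi$ nor the connection form. Take $(\vec\mu,\ell)=(\vl+\vec\rho,\kappa)$. The right-hand side of \eqref{eq:moment} then vanishes at all flat elements of $\mathcal A$ with residues in $\alpha_j+\mathfrak n$. So the bundle descends to $M$ with its Hermitian connection, of curvature $-i\omega$. This is the Chern--Simons prequantum line bundle \cite{RSW,MW}, and its connection may be computed in any complex gauge.

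\section{The Teichm\"uller family of complex structures}

\begin{thm}[Mehta--Seshadri \cite{MS,Biquard,TW}]
For each $\sigma$, the map $\A\mapsto\A^{0,1}$ is a diffeomorphism $M\to\M^{\rm s}$, depending smoothly on $\sigma$, and it makes $(M,\omega)$ K\"ahler. The complexified tangent space of $M$ is the parabolic cohomology $H^1_{\rm par}$ of the adjoint local system. The subspace $T^{0,1}M$ is $H^0(\F)$, which $\varpi$ identifies with the holomorphic cotangent space.
\end{thm}

By Lemma~\ref{lem:CS}, the prequantum line bundle is identified with $L|_{\M^{\rm s}}$. This identification depends only on the point of $\T$. Indeed, let $v$ be a vector field on $\Sigma$ that is holomorphic near each $p_i$ with a double zero. It moves a flat $\A$ in the gauge direction $d_\A\iota_v\A$, where $\iota_v\A$ is smooth and vanishes at the $p_i$. By Stokes' theorem and flatness, $\varpi(\A,d_\A\iota_v\A)$ is a multiple of $\int\langle[\A,\A],\iota_v\A\rangle=0$. So $v$ and the corresponding gauge transformation both act by parallel transport, and hence in the same way.

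The bundle $\delta$ is a square root of the canonical bundle over all of $M\times\T$, so it is a metaplectic structure. The \emph{reference connection} $\nref$ of \cite{AGL} is defined as follows. On $L$ it is pulled back from $M$. On $\mathfrak K$, and hence on $\delta$, it is the Levi-Civita connection along $M$. Along $\T$ it is induced by differentiating in $T^*_\C M$ and projecting to the $(1,0)$-part.

Fix a point of $M$, with holomorphic bundle $E$, and a point $x$ with a normal coordinate. The group $G(\C[z]/z^3)$ is generated by root subgroups, so $G[C\setminus y]$ surjects onto it. Hence $E$ has a trivialisation over $C\setminus y$ that agrees with a flat frame modulo $z^3$. We work in a gauge representing this trivialisation as in Lemma~\ref{lem:CS}. On $D$ we then have
\begin{equation}\label{eq:gauge}
A=0,\qquad a=a_z\,dz,\qquad a_z\text{ holomorphic},\qquad a_z=O(z^2).
\end{equation}

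Since $E$ is stable, $H^1(\F)=0$. So for each $J\in\g$ there is a section of $\F(2x)$ with polar part $Jz^{-2}dz$. By \eqref{eq:gauge} it has no residue in a flat frame, so it has a class in $H^1_{\rm par}$. Adding an element of $H^0(\F)$, we obtain a unique such section $\Phi_J$ whose class lies in $T^{1,0}M$. Define $\BB\in\operatorname{End}\g$ by
\[
\Phi_J=\big(Jz^{-2}+\BB J+O(z)\big)dz .
\]

\begin{lemma}\label{lem:variation}
Let $\vartheta^L$ and $\vartheta^\delta$ be the connection forms of $\nref$ in the canonical or constant frames.
\begin{enumerate}
\item Along $\gamma_J$, at $t=0$, we have $\vartheta^L(\partial_t)=0$ and $\partial_t\big(\vartheta^L(\partial_t)\big)=-\kappa\langle\BB J,J\rangle$.
\item At $\epsilon=0$, the path $E_\epsilon$ in $M\times\T$ is tangent to the second factor. There $\vartheta^L(\partial_\epsilon)=0$ and $\vartheta^\delta(\partial_\epsilon)=-\frac12\tr\BB$, and both forms vanish on $\partial_{\bar\epsilon}$.
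\end{enumerate}
\end{lemma}

\begin{proof}
If $b$ is a holomorphic $\g$-valued differential on $D\setminus x$, then Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\varpi(b,\eta_J)=-\Res_x\langle b,J\rangle/z .
\end{equation}

(1) Let $A+t\eta_J+a_t$ be the flat connection of $\gamma_J(t)$. By Lemma~\ref{lem:CS} and \eqref{eq:form}, $\vartheta^L(\partial_t)=\kappa\varpi(a_t,\eta_J)$. This vanishes at $t=0$ by \eqref{eq:gauge} and \eqref{eq:stokes}.

Put $\dot a=\partial_ta_t|_{t=0}$. The form $\eta_J+\dot a$ is $d_\A$-closed. Its class lies in $T^{1,0}M$, because $\gamma_J$ is holomorphic. The form $\eta_J+\dot a-d_\A(\psi J/z)$ on $C\setminus x$ is closed and of type $(1,0)$. It has the same class, residues in $\mathfrak n$ at the marked points, and polar part $Jz^{-2}dz$ at $x$. So it is $\Phi_J$, and
\[
\dot a=\Phi_J+J\,\partial(\psi/z)+\psi\,[a,J]/z .
\]
The second term pairs to zero with $\eta_J$ by rotational symmetry. The third does so because $\langle[a,J],J\rangle=0$. By \eqref{eq:stokes}, $\varpi(\dot a,\eta_J)=-\langle\BB J,J\rangle$.

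(2) Realise $C_\epsilon$ on $\Sigma$ by declaring $z-\epsilon(1-\psi)/z$ holomorphic on $D$. To first order, the $(1,0)$-forms on $D$ are then the multiples of $dz+\epsilon\,\bar\partial\psi/z$. By \eqref{eq:gauge}, the function $\phi=\psi a_z/z$ is smooth, and $\bar\partial\phi=a_z\bar\partial\psi/z$. So to first order, $\A+\epsilon\,d_\A\phi$ differs from $A$ by a form of type $(1,0)$ on $C_\epsilon$. It is therefore the flat connection of $E_\epsilon$ to first order. As it is gauge equivalent to $\A$, the tangency follows. By \eqref{eq:form}, $\vartheta^L(\partial_{\bar\epsilon})=0$ and
\[
\vartheta^L(\partial_\epsilon)=\tfrac\kappa2\,\varpi(a,\bar\partial\phi)=-\tfrac\kappa2\,\langle a_z(0),a_z(0)\rangle=0 .
\]

It remains to treat $\mathfrak K=\det H^0(\F)$. Let $\varphi_\epsilon\in H^0(C_\epsilon,\F')$ be a holomorphic family. Let $\dot\varphi$ be its derivative over $C\setminus D$, continued to $C\setminus x$. Write $\varphi(x)\in\g$ for the coefficient of $dz$ in $\varphi_0$ at $x$. The family is regular in the glued disc, so $\dot\varphi+d(\iota_{z^{-1}\partial_z}\varphi_0)$ is regular at $x$. Thus $\dot\varphi$ has polar part $\varphi(x)z^{-2}dz$, and we obtain two connections on $H^0(\F')$ at $\epsilon=0$:
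\[
\mathsf D\varphi=\dot\varphi-\Phi_{\varphi(x)},\qquad \mathsf D_0\varphi=\dot\varphi-\varphi(x)\,\omega_x .
\]

The connection $\mathsf D$ preserves $H^0(\F)$ and induces the trivial connection on $\F'/\F$. For sections of $H^0(\F)$, the class of $\dot\varphi$ is the derivative of the class of $\varphi_\epsilon$ in $H^1_{\rm par}$. This can be checked on $C\setminus D$, where the flat connection is constant to first order, since restriction to $C\setminus D$ is injective on $H^1_{\rm par}$. As the class of $\Phi_{\varphi(x)}$ lies in $T^{1,0}M$, the connection $\mathsf D$ induces $\nref$ on $\mathfrak K$. The derivative of the class in $\bar\epsilon$ is zero, which gives $\vartheta^\delta(\partial_{\bar\epsilon})=0$.

The connection $\mathsf D_0$ preserves $H^0(\F_0)$. It annihilates the normalised differentials, because $\omega_x$ has no $A$-periods. It is compatible with the trivial connections on the last two terms of
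\[
0\to H^0(\F_0)\to H^0(\F')\to\F'/\F_0\to H^1(\F_0)=\g\to0 .
\]
By \eqref{eq:K}, the frame of $\det H^0(\F')$ given by a constant frame of $\mathfrak K$ and a fixed vector in $\det(\F'/\F)$ is therefore parallel for $\mathsf D_0$. Hence $2\vartheta^\delta(\partial_\epsilon)=\tr(\mathsf D-\mathsf D_0)$.

Finally, $\mathsf D-\mathsf D_0$ is the evaluation $H^0(\F')\to\g$ at $x$ followed by $J\mapsto J\omega_x-\Phi_J$. Since $z$ is normal, the composite in the other order is $-\BB$. So the trace is $-\tr\BB$.
\end{proof}

\section{The metaplectic-corrected Hitchin connection}

We use the conventions of the arXiv version of \cite{AGL}. Write $\mathsf g_{j\bar l}$ for the K\"ahler metric of $M$ and $R_{j\bar l}$ for its Ricci tensor. On $L^r\otimes\delta$ we have
\[
[\nabla_j,\nabla_{\bar l}]=r\,\mathsf g_{j\bar l}-\tfrac12R_{j\bar l}.
\]
For a vector $V$ tangent to $\T$, the derivative $\dot I$ of the complex structure of $M$ defines a symmetric tensor $\GG(V)$ by $\dot I\,\partial_{\bar l}=\sqrt{-1}\,\GG(V)^{ij}\mathsf g_{i\bar l}\,\partial_j$. The family is called \emph{rigid} if all $\GG(V)$ are holomorphic. For a symmetric tensor $\SSS$ of type $(2,0)$, put $\Delta_\SSS=\nabla_i\SSS^{ij}\nabla_j$.

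\begin{definition}[\cite{AGL}]
For a rigid family, a \emph{metaplectic-corrected Hitchin connection} on $L\otimes\delta$ is an operator
\begin{equation}\label{eq:hitchin}
\nabla^{\rm H}_V=\nref_V+\tfrac14\big(\Delta_{\GG(V)}+\beta(V)\big),
\end{equation}
where the \emph{potential} $\beta\in\Omega^1(\T,C^\infty(M))$ solves
\begin{equation}\label{eq:potential}
\partial_{\bar l}\,\beta(V)=-\tfrac12\nabla_i\big(\GG(V)^{ij}R_{j\bar l}\big).
\end{equation}
\end{definition}

In \cite{AGL}, equation \eqref{eq:potential} is solved by assuming $H^{0,1}(M)=0$. We give a solution directly. For a point of $M$, use a flat frame over $D$ to define the curves $\gamma_a$. Let $\uu_a(t)$ be a canonical frame of $\delta$ along $\gamma_a$, of unit length at $t=0$ for the K\"ahler metric. Put
\begin{equation}\label{eq:beta}
\beta(V_x)=-\frac2\kappa\sum_a\partial_t^2\Big|_{t=0}\|\uu_a(t)\|^{-2},\qquad \beta(\overline{V_x})=0 .
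\end{equation}
Each summand is quadratic in $J^a$. The sum is therefore independent of the orthonormal basis and of the flat frame, and it is a smooth function on $M$.

\begin{lemma}\label{lem:scaling}
Fix $\sigma$ and $V$. Let $\SSS$ be a smooth symmetric tensor of type $(2,0)$, $Z$ a smooth vector field of type $(1,0)$ and $b$ a smooth function on $M$. Put
\[
P_r=\nref_V+\frac1{4r}\big(\Delta_\SSS+\nabla_Z+b\big).
\]
Suppose that, for two values of $r$, there are families $s$ of holomorphic sections of $L^r\otimes\delta$ whose values at $\sigma$ generate $2$-jets on a dense open set and for which $P_rs$ is holomorphic. Then $\SSS=\GG(V)$, this tensor is holomorphic, $Z=0$, and $b$ solves \eqref{eq:potential}.
\end{lemma}

\begin{proof}
Write $\GG=\GG(V)$. Differentiating the holomorphicity of $s$ along $V$, and using the mixed curvature of the reference connection computed in \cite[Section 3]{AGL}, gives the local identity
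\begin{equation}\label{eq:AGL}
\nabla_{\bar l}\nref_Vs=\tfrac12\,\GG^{ij}\mathsf g_{i\bar l}\nabla_js+\tfrac14\,\mathsf g_{j\bar l}(\nabla_i\GG^{ij})s .
\end{equation}
So $\nabla_{\bar l}P_rs$ is a differential operator of order two applied to $s$, and all its coefficients must vanish. The leading coefficient is $\frac1{4r}\partial_{\bar l}\SSS$, so $\SSS$ is holomorphic.

The commutator $[\nabla_i,\nabla_{\bar l}]Y^i$ of a vector field $Y$ is $R_{i\bar l}Y^i$. Commuting derivatives therefore gives
\[
\nabla_{\bar l}\Delta_\SSS s=-2r\,\SSS^{ij}\mathsf g_{i\bar l}\nabla_js-r\,\mathsf g_{j\bar l}(\nabla_i\SSS^{ij})s+\tfrac12\nabla_i(\SSS^{ij}R_{j\bar l})\,s .
\]
The coefficients of $\nabla_js$ and of $s$ now yield
\begin{gather*}
2(\GG-\SSS)^{ij}\mathsf g_{i\bar l}+\tfrac1r\,\partial_{\bar l}Z^j=0,\\
\mathsf g_{j\bar l}\big(\nabla_i(\GG-\SSS)^{ij}-Z^j\big)+\tfrac1r\big(\tfrac12\nabla_i(\SSS^{ij}R_{j\bar l})+\tfrac12R_{j\bar l}Z^j+\partial_{\bar l}b\big)=0 .
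\end{gather*}
These hold for two values of $r$, so the terms with and without $1/r$ vanish separately. The first equation gives $\SSS=\GG$. The second then gives $Z=0$ and \eqref{eq:potential}.
\end{proof}

\section{Equality of the Hitchin and Tsuchiya--Ueno--Yamada connections}

We now prove the main theorem and derive its consequences for uniqueness and for genus zero.

\begin{thm}[Main Theorem]\label{thm:main}
Let $G$ be simple and simply connected, let $2g-2+n>0$ and $k\geq1$, and let $\vl$ be any admissible weights. Then
\[
\Psi:\VV\longrightarrow\dH
\]
is an isomorphism of vector bundles over $\T$. If these bundles are non-zero, then $M$ is non-empty, the Teichm\"uller family of K\"ahler structures is rigid, and \eqref{eq:beta} defines a one-form $\beta$ solving \eqref{eq:potential}. The metaplectic-corrected Hitchin connection with this potential preserves $\dH$, and
\[
\nabla^{\rm H}\circ\Psi=\Psi\circ\ntuy .
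\]
\end{thm}

\begin{proof}
The isomorphism and the non-emptiness of $M$ are Theorem~\ref{thm:iso}. Assume that $\VV\neq0$. For an integer $r\geq1$,
\[
L^r\otimes\delta=\LL_{\vl_r,k_r},\qquad \vl_r=r(\vl+\vec\rho)-\vec\rho,\qquad k_r=r\kappa-h .
\]
The weights $\vl_r$ are admissible at level $k_r$, and their shifted weights are again the $\alpha_i$. So Theorem~\ref{thm:iso} and Proposition~\ref{prop:heat} apply to $L^r\otimes\delta$ over the same $M$, with $\kappa$ replaced by $r\kappa$.

Let $s$ be a section of the corresponding bundle of conformal blocks. We evaluate \eqref{eq:heat} at a point of $M$ in the gauge \eqref{eq:gauge}. By Lemma~\ref{lem:variation}(2), the first term, multiplied by $\uu$, is
\begin{equation}\label{eq:first}
\nref_{V_x}s+\tfrac12(\tr\BB)\,s .
\end{equation}

For the second term, let $\vartheta$ be the coefficient of $dt$ in the connection form along $\gamma_a$. Then
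\[
\uu\,\partial_t^2(s/\uu)=(\nabla_t-\vartheta)^2s=\nabla_t^2s-2\vartheta\nabla_ts+(\vartheta^2-\partial_t\vartheta)s .
\]
Here $\vartheta=r\vartheta^L(\partial_t)+\vartheta_a$, where $\vartheta_a=\partial_t\log\|\uu_a\|^2$ is the contribution of $\delta$. Let $X_a$ be the velocity of $\gamma_a$ at $t=0$ and $Y_a$ its covariant acceleration. By Lemma~\ref{lem:variation}(1), the value at $t=0$ is
\begin{equation}\label{eq:second}
X_a^iX_a^j\nabla_i\nabla_js+\nabla_{Y_a-2\vartheta_aX_a}s+(\vartheta_a^2-\partial_t\vartheta_a)s+r\kappa\langle\BB J^a,J^a\rangle s .
\end{equation}

Sum \eqref{eq:second} over $a$ and multiply by $-1/(2r\kappa)$. The last term becomes $-\frac12(\tr\BB)s$, which cancels the last term of \eqref{eq:first}. Moreover $\vartheta_a^2-\partial_t\vartheta_a=\partial_t^2\|\uu_a\|^{-2}$ at $t=0$. We obtain
\begin{equation}\label{eq:key}
\ntuy_{V_x}s=\nref_{V_x}s+\frac1{4r}\big(\Delta_\SSS+\nabla_Z+\beta(V_x)\big)s,
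\end{equation}
where
\[
\SSS=-\frac2\kappa\sum_aX_a\otimes X_a,\qquad Z^j=-\frac2\kappa\sum_a(Y_a-2\vartheta_aX_a)^j-\nabla_i\SSS^{ij}.
\]
These tensors depend only on the frame of $E$ modulo $z^3$, so they can be computed in a flat frame. Like $\beta(V_x)$, they are therefore well defined and smooth on $M$. They do not depend on $r$.

The left-hand side of \eqref{eq:key} is holomorphic on $M$. Choose $0\neq s_0\in\dH_\sigma$. If $r-1$ is large and sufficiently divisible, the sections of $L^{r-1}$ over $\M^{\rm ss}$ generate $2$-jets on a dense open subset of $M$, by ampleness. So do their products with $s_0$. These products are conformal blocks by Theorem~\ref{thm:iso}, and they extend to local sections over $\T$. Hence Lemma~\ref{lem:scaling} applies. It shows that $\SSS=\GG(V_x)$ is holomorphic, that $Z=0$, and that $\beta(V_x)$ solves \eqref{eq:potential}. For $r=1$, equation \eqref{eq:key} now reads $\ntuy_{V_x}=\nabla^{\rm H}_{V_x}$.

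By Lemma~\ref{lem:variation}(2), $\nref$ acts in the direction $\overline{V_x}$ as $\partial_{\bar\epsilon}$ in constant frames, and so does $\ntuy$. In particular it preserves holomorphic sections, so $\GG(\overline{V_x})=0$ by \eqref{eq:AGL}. The two connections thus agree in these directions too.

The vectors $V_x$ and $\overline{V_x}$ span the complexified tangent space of $\T$, so the family is rigid. The operator $\ntuy_V-\nref_V-\frac14\Delta_{\GG(V)}$ is linear in $V$, and for the spanning vectors it acts on $s_0$ as multiplication by $\frac14\beta(V)$. As $s_0$ is non-zero on a dense set, \eqref{eq:beta} respects all linear relations among these vectors. So $\beta$ extends to a one-form. It is smooth, since locally on $\T$ one can choose a smoothly varying basis of vectors $V_x$. The equality of the connections follows in all directions by linearity.
\end{proof}

The conclusion does not depend on our choice of potential, apart from a scalar.

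\begin{corollary}\label{cor:unique}
Suppose $\dH\neq0$. Every connection on $\dH$ of the form \eqref{eq:hitchin} differs from $\ntuy$ by a scalar one-form on $\T$, and is therefore projectively flat. If $e(h-1)>2$, every solution of \eqref{eq:potential} defines such a connection.
\end{corollary}

\begin{proof}
Let $\beta'$ be the potential of such a connection. Multiplication by $\beta'(V)-\beta(V)$ preserves the non-zero finite-dimensional space $\dH_\sigma$, so it has an eigenvector. That section is non-zero on a dense subset of $M$, so the function is constant. For the last assertion, two solutions of \eqref{eq:potential} differ by a holomorphic function on $M$, which is constant by Theorem~\ref{thm:iso}(3).
\end{proof}

Applying the main theorem to $\vl$ followed by $m$ zeros gives the following form of the theorem of Andersen and Henke.

\begin{corollary}
Let $g=0$ and $n\geq3$, and let $\vl$ be admissible. For every $m\geq0$, the half-form quantisation with $m$ additional points of weight zero is isomorphic to $\VV$. The Hitchin connection with potential \eqref{eq:beta} is flat, and over the configuration space it is equal to the Knizhnik--Zamolodchikov connection \eqref{eq:KZ}.
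\end{corollary}

\end{document}
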